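# Dynamical phase transition and large deviations of the activity in finite-dimensional Ising and Potts models

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the ordered phase of the mean-field Potts model, the cumulant generating function $\psi(s)$ of the number of spin flips has a kink at $s=0$. We determine rigorously what replaces this kink on the lattice $\mathbb Z^d$. It survives only when the equilibrium model has a latent heat, hence never in the Ising case. A transition nevertheless remains at $s=0$ in the whole ordered phase of the Ising model. For $d\ge3$, any number of states and low temperatures, we find its exact order: the excess activity vanishes like $(\ln 1/|s|)^{-1/(d-1)}$ as $s\to0^-$. The large deviation function of the activity thus has an essential singularity at its minimum.

**Résumé**

Sur réseau, la transition dynamique du modèle d'Ising ordonné reste située en $s=0$, comme en champ moyen, mais elle devient continue. En dimension $d\ge3$ et à basse température, nous obtenons l'ordre exact de sa singularité, qui est logarithmique, pour tous les modèles de Potts.

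*Mots-clés :* formalisme thermodynamique ; grandes déviations ; interfaces

## 1. Introduction

The thermodynamic formalism weights the histories of a Markov process as equilibrium statistical mechanics weights configurations. The simplest weight is $e^{-sK}$, where the activity $K$ counts the jumps. The associated free energy $\psi(s)$, per site and per unit time, generates the cumulants of $K$. Its singularities are called dynamical phase transitions.

Lecomte, Appert-Rolland and van Wijland [1] computed $\psi$ for the mean-field $q$-state Potts model. They found a transition at some $s_c>0$ at high temperature, and a first-order transition at $s=0$ in the ordered phase. They left finite dimension aside as a much harder problem.

Since then, the Ising chain biased by its energy has been solved [2], and the Potts chain has been studied numerically [3]. A magnetic field has been included, in mean field and in one dimension [4]. First-order transitions at $s=0$ have been established for kinetically constrained models [5,6]. As explained in [4], the mean-field kink comes from histories that stay at the unstable paramagnetic fixed point, a mechanism with no direct short-range counterpart. To our knowledge, the singularity of $\psi$ in an ordered short-range ferromagnet has not been determined.

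We treat the nearest-neighbour model on $\mathbb Z^d$, $d\ge2$, with the rates of [1]. Let $k_0$ be the mean activity per site in the equilibrium state with a one-colour boundary condition. We shall prove three statements, in which $c$ and $C$ are positive constants depending on $d,q,\beta$.

**(A)** *For all $q\ge2$ and $\beta>0$, $\psi$ is differentiable at $s=0$ if and only if the equilibrium model has no latent heat at $\beta$. In that case $\psi'(0)=-k_0$.*

The Ising model has no latent heat at any temperature [7], so its mean-field kink disappears in every finite dimension.

**(B)** *Suppose that $q=2$ or $d=2$. For every $\beta>\beta_c$ and all small $s<0$,*
$$
\psi(s)+k_0s\ \ge\ c\,|s|^{3/2}\,(\ln 1/|s|)^{-8d}. \tag{1}
$$
*Hence $\psi$ is not twice differentiable at $0$. For $q=2$ and $\beta<\beta_c$, by contrast, $\psi(s)+k_0s=O(s^2)$.*

**(C)** *Let $d\ge3$, $q\ge2$, and let $\beta\ge\beta_0(d,q)$ be large enough. For all small $s<0$,*
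$$
\frac{c\,|s|}{(\ln 1/|s|)^{1/(d-1)}}\ \le\ \psi(s)+k_0s\ \le\ \frac{C\,|s|}{(\ln 1/|s|)^{1/(d-1)}}. \tag{2}
$$
*For small $s>0$, $0\le\psi(s)+k_0s\le s\exp[-c(\ln 1/s)^{1/(d-1)}]$. The large deviation function $I(k)=\sup_s[-sk-\psi(s)]$ satisfies, for small $\varepsilon>0$,*
$$
\exp(-C\varepsilon^{-(d-1)})\ \le\ I(k_0+\varepsilon)\ \le\ \exp(-c\,\varepsilon^{-(d-1)}). \tag{3}
$$

The lower bounds on $\psi$ come from stacks of parallel interfaces. A stack with spacing $\ell$ raises the activity by about $1/\ell$. Under the hypotheses of (C), maintaining it costs only $e^{-c\ell^{d-1}}$ per site and per unit time.

Several of the ideas have earlier sources. That long-lived states take over at small bias is discussed in [5,8]. That only stationary states have zero space-time cost, which underlies (A), goes back to Dai Pra [9]. Domain walls were used in [10] to show that the generator is gapless in the ordered phase, and metastable stripes in quantum Ising models appear in [11]. Our estimate for the stack extends Dobrushin's method of walls [12] to many interfaces which may touch one another.

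## 2. The generating function of the activity

Let $\Lambda$ be a cube of $N=L^d$ sites, with periodic, free or fixed boundary conditions. Each site has a colour $\sigma_x\in\mathbb Z_q$. A bond is *broken* if its ends differ. The energy $H$ counts the broken bonds touching $\Lambda$, and $\pi\propto e^{-\beta H}$. One spin changes at a time, with rate
$$
W(\sigma\to\sigma')=e^{-\beta[H(\sigma')-H(\sigma)]/2}.
$$
The total rate at $x$ is $r_x\le qe^{d\beta}$, and $r=\sum_{x\in\Lambda}r_x$ is the escape rate.

Distances are taken in the maximum norm. The cube of radius $n$ around $x$ is $Q_n(x)$, and $Q_n=Q_n(0)$. We write $\pi_Q^\eta$ for the Gibbs measure in a cube $Q$ with boundary condition $\eta$, and $\pi_Q^1$ when $\eta\equiv1$. Then
$$
k_0=\lim_{n\to\infty}\pi^1_{Q_n}(r_0),\qquad \psi(s)=\lim_{L\to\infty}\lim_{t\to\infty}\frac1{Nt}\ln\langle e^{-sK}\rangle .
$$

After the symmetrization of [1], the inner limit is $1/N$ times the largest eigenvalue of a symmetric matrix. This matrix has entries $e^{-s}$ between configurations differing at one site, and $-r$ on the diagonal. A change of boundary condition perturbs it by $O(L^{d-1})$ in norm. Cutting $\Lambda$ into independent cubes of side $n$ perturbs it by $O(N/n)$. The limit in $L$ therefore exists and does not depend on the boundary conditions.

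Write a nonnegative unit vector as $\sqrt\mu$, with $\mu=f\pi$ a probability measure. With $\lambda=1-e^s$, the Rayleigh principle gives
$$
e^s\psi(s)=\Psi(\lambda):=\lim_{L\to\infty}\frac1N\max_\mu\big[\lambda\,\mu(r)-D(\mu)\big], \tag{4}
$$
$$
D(\mu)=\frac12\sum_{\sigma,\sigma'}\pi(\sigma)W(\sigma\to\sigma')\Big(\sqrt{f(\sigma')}-\sqrt{f(\sigma)}\Big)^2 .
$$
The choice $\mu=\pi^1_\Lambda$ gives $\Psi(\lambda)\ge k_0\lambda$, hence $\psi(s)\ge-k_0s$. Moreover $\lambda=-s+O(s^2)$, so
$$
\psi(s)+k_0s=\Psi(\lambda)-k_0\lambda+O(s^2).
$$
It is thus enough to study $\Psi$.

We shall use the following upper bound. Let $Q$ be a cube of side $n$, and $F$ a convex combination of the $r_y$, $y\in Q$. Then
$$
\Psi(\lambda)\le\max_\eta\lambda\,\pi_Q^\eta(F)+\lambda^2e^{Cn^{d-1}}. \tag{5}
$$

To prove it, work on the torus. There $r$ is the sum of the translates of $F$, and $D=n^{-d}\sum_xD_{Q+x}$, where $D_Q$ retains the moves inside $Q$. Condition $\mu$ on the configuration $\eta$ outside $Q$. Then $D_Q(\mu)$ is the average of the Dirichlet forms $D^\eta$ of the conditional measures $f^\eta\pi_Q^\eta$.

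The spectral gap in $Q$ is at least $e^{-Cn^{d-1}}$ for every $\eta$. This is the canonical path bound [13], obtained for any $q$ by changing the spins in lexicographic order. By Cauchy–Schwarz,
$$
|\mu(F|\eta)-\pi^\eta_Q(F)|\le C\big(\mathrm{Var}\sqrt{f^\eta}\big)^{1/2}\le e^{Cn^{d-1}}\sqrt{D^\eta}.
$$
Maximizing $|\lambda|e^{Cn^{d-1}}\sqrt{D^\eta}-n^{-d}D^\eta$ over $D^\eta$ gives (5).

## 3. Finite-dimensional models

### 3.1. Random-cluster representation of the escape rate

We use the Edwards–Sokal coupling and the FKG inequality [14], with $p=1-e^{-\beta}$. Let $\phi_Q$ be the wired random-cluster measure on the bonds touching $Q$, and $\phi$ its infinite-volume limit.

The bond measure $\nu^\eta$ coupled to $\pi_Q^\eta$ is $\phi_Q$ conditioned on a decreasing event $\mathcal A$, namely that no open path joins boundary sites of different colours. Therefore
$$
\delta_e:=\phi_Q(e\text{ open})-\nu^\eta(e\text{ open})=p\,\big[\pi_Q^\eta(e\text{ broken})-\pi^1_Q(e\text{ broken})\big]\ge0 .
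$$

Let $Q'\subset Q''\subset Q$ be cubes. Let $F$ depend on the spins in $Q'$, take values in $[0,1]$, and be invariant under permutations of the colours. Then
$$
|\pi^\eta_Q(F)-\pi_Q^1(F)|\le\sum_{e\subset Q''}\delta_e+\phi_Q(\mathcal T), \tag{6}
$$
where $\mathcal T$ is the event that two distinct clusters of the restriction to $Q''$ join $Q'$ to the boundary of $Q''$. Indeed, in a monotone coupling the two bond configurations differ in $Q''$ with probability at most $\sum\delta_e$. If they agree and $\mathcal T$ fails, all clusters meeting $Q'$ but at most one have independent uniform colours. The colour of the remaining one is irrelevant by symmetry.

We next show that an excess of energy forces an excess of activity. Let $Q_3(x)\subset Q$, let $\mathbf e,\mathbf e'$ be orthogonal unit vectors, and let $e=\{x+\mathbf e,\,x+\mathbf e+\mathbf e'\}$. Then
$$
\pi^\eta_Q(r_x)-\pi^1_Q(r_x)\ge c\,\delta_e\ge0. \tag{7}
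$$

Delete $x$ and condition on the bonds not touching it. If $n_a$ neighbours of $x$ have colour $a$, the conditional mean of $r_x$ is
$$
\frac{\mathbb E\sum_{a\ne b}e^{\beta(n_a+n_b)/2}}{\mathbb E\sum_ae^{\beta n_a}}
=\Big[\frac{(\sum_av_a)^2}{\sum_av_a^2}-1\Big]\prod_i\rho(u_i),\qquad \rho(u)=\frac{q-2+2u}{q-1+u^2}.
$$
Here $i$ runs over the clusters not reaching the boundary, and $\mathbb E$ averages over their colours. We have set $u_i=e^{\beta m_i/2}$, where cluster $i$ contains $m_i$ neighbours of $x$. Likewise $v_a=e^{\beta m_a/2}$, where $m_a$ neighbours are joined to boundary sites of colour $a$.

Put $v=\prod_av_a$. Since $\sum_av_a\le v+q-1$, every entry of the probability vector $(v_a/\sum_bv_b)$ is at least $1/(v+q-1)$. Under this constraint, its sum of squares is largest for $(v,1,\dots,1)/(v+q-1)$. The square bracket is thus at least $(q-1)\rho(v)$. It follows that
$$
\pi_Q^\eta(r_x)\ge\nu^\eta(R),\qquad \pi_Q^1(r_x)=\phi_Q(R),\qquad R=(q-1)\,\rho(v)\prod_i\rho(u_i).
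$$

The function $R$ decreases when a bond is opened, because $\rho(uw)<\rho(u)\rho(w)$ for $u,w>1$. To check this, put $P=uw$, $S=u+w$ and $Z=(u-1)(w-1)$. After clearing denominators, $\rho(u)\rho(w)-\rho(uw)$ becomes
$$
(q-2)^2\big[P^2-(S-1)^2\big]+(q-2)Z(2SP+4P-Z)+2P(u^2-1)(w^2-1)>0 .
$$

Let $\Sigma$ consist of the bond $\{x+\mathbf e',x+\mathbf e+\mathbf e'\}$ and the bonds other than $e$ at $x+\mathbf e$. If the first is open and the others are closed, opening $e$ merges two clusters containing neighbours of $x$. This lowers $R$ by at least a positive constant. That state of $\Sigma$ has conditional probability bounded below, whatever the other bonds are.

Let $U$ be the $\phi_Q$-expectation of $R$ given the bonds outside $\Sigma$. The conditional measures increase with the conditioning, so $U+c\,\mathbf 1_{e\text{ open}}$ is decreasing for some $c>0$. The FKG inequality on $\Sigma$, applied to $R$ and $\mathcal A$, gives $\nu^\eta(R)\ge\nu^\eta(U)$. Applied to $U+c\,\mathbf 1_{e\text{ open}}$ and $\mathcal A$, FKG gives $\nu^\eta(U)\ge\phi_Q(R)+c\,\delta_e$. This proves (7).

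### 3.2. Arbitrary temperature: the jump of the activity

Let $u_-\le u_+$ be the two one-sided limits of the equilibrium energy per site at $\beta$. By convexity of the free energy, all limit points of $\pi_Q^\eta(H)/|Q|$ lie in $[u_-,u_+]$. Both ends are attained by translation-invariant Gibbs states, hence by suitable boundary conditions. Since $\delta_e\ge0$, the condition $\eta\equiv1$ gives $u_-$.

Suppose $u_+>u_-$. In (4), take $\mu=\pi_\Lambda^\eta$ with $\eta$ realizing $u_+$, so that $D=0$. Summing (7) gives
$$
\Psi(\lambda)\ge\lambda\,[k_0+c(u_+-u_-)]\qquad(\lambda>0).
$$
As $\Psi(\lambda)\ge k_0\lambda$ for $\lambda<0$, there is a kink.

Suppose $u_+=u_-$. Then $\sum_e\delta_e=o(|Q|)$ uniformly in $\eta$. Apply (6) to a multiple of $r_x$, with $Q'=Q_1(x)$ and $Q''=Q_m(x)$, and average over $x$. Let $Q$ grow, and then let $m\to\infty$. The probability of $\mathcal T$ tends to zero because $\phi$ has at most one infinite cluster [14]. Hence $\pi^\eta_Q(r)/|Q|\to k_0$ uniformly in $\eta$, and (5) gives $\Psi(\lambda)=k_0\lambda+o(\lambda)$. This proves (A).

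### 3.3. $q=2$ or $d=2$: the whole ordered phase

For $\beta>\beta_c$, each of the following quantities is at most $Ce^{-cn}$:

1. the influence of the random-cluster boundary condition on $Q_n$ on the probability that a bond at the origin is open;
2. $\phi(\mathcal T)$, for $Q'=Q_n$ and $Q''=Q_{2n}$;
3. the $\phi$-probability that the cluster of the origin is finite and reaches distance $n$.

For $q=2$ and $d\ge3$, the first bound follows from Corollary 1.4 of [15], and the others from [16,17], as recalled in [15]. For $d=2$, all three follow by duality from subcritical exponential decay under wired boundary conditions [18,19].

Let $\chi_x$ be the most frequent colour in $Q_n(x)$, with ties broken by a fixed rule. Call $x$ *good* if this colour outnumbers each other colour by more than $2(2n+1)^{d-1}$, and *bad* otherwise. If $x$ is good, its neighbours have the same label, and no single spin change alters $\chi_x$.

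Write $\varepsilon_n$ for any bound of the form $Ce^{-c\sqrt n}$. For every cube $Q\supset Q_{4n}$,
$$
\pi^1_Q(0\text{ is bad, or }\chi_0\ne1)\le\varepsilon_n,\qquad |\pi_Q^1(r_y)-k_0|\le\varepsilon_n\quad(y\in Q_{3n}). \tag{8}
$$
The second bound follows from estimates 1 and 2, by averaging (6) over $\eta$ drawn from the infinite-volume state.

For the first, put $m=\lfloor\sqrt n\rfloor$. Attach independent uniform colours to the sites, and give each interior cluster the colour of its first site. By estimates 1 and 3, outside an event of probability $\varepsilon_n$, every site of $Q_n$ whose cluster reaches distance $m$ is joined to the boundary. Each spin is then a function of the variables within distance $m$ of it. By estimate 1, on each translate of $5m\mathbb Z^d$ these functions are independent up to $\varepsilon_n$ in total variation. They favour colour 1 by a margin bounded below, since $\phi$ percolates. Hoeffding's inequality gives the bound.

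Combining (6), (7) and (8) for $Q=Q_{4n}(x)$, we obtain, for every $\eta$,
$$
\pi_Q^\eta(x\text{ bad})\le\varepsilon_n+C\sum_{y\in Q_{3n}(x)}\big[\pi^\eta_Q(r_y)-k_0\big]. \tag{9}
$$

**The trial measure.** Take $\ell$ large, $n=\lceil(\ln\ell)^3\rceil$, and a torus whose side is a multiple of $2\ell$. Let $a(x)$ equal 1 and 2 on alternate slabs of thickness $\ell$. Set
$$
\mu\propto\pi e^{-V},\qquad V=h\sum_x\mathbf 1[\chi_x\ne a(x)],\qquad h=A/\ell .
$$
Let $b$ be the mean density of bad sites under $\mu$.

The measure $\mu$ minimizes the sum of the mean of $V$ and the relative entropy with respect to $\pi$. Compare it with a product over cubes of side $\ell$, each with the boundary colour of its slab. By (8),
$$
\mu(V)\le CN/\ell+o(1)\,hN\qquad(\ell\to\infty).
$$
Fix $A$ so large that on average at most a quarter of the labels differ from $a(x)$. Then at least half of the segments of length $\ell$ normal to the slabs have different labels at their ends, on average. Each such segment contains a bad site, so $b\ge1/(2\ell)$.

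A spin change at $x$ modifies $V$ by at most $h$ times the number of bad sites in $Q_n(x)$. Hence
$$
D(\mu)\le Ch^2n^{2d}\,bN. \tag{10}
$$

To estimate the activity, fix the configuration $\eta$ outside $Q=Q_{4n}(x)$. The oscillation of $V$ is then at most $Chn^d=o(1)$, so $\mu(\cdot|\eta)$ and $\pi^\eta_Q$ agree within a factor 2. Let $\mathcal B$ be the event that $Q_{5n+1}(x)$ contains a bad site. Outside $\mathcal B$, all labels in that cube equal those on its boundary, which $\eta$ determines. Thus $V$ is constant outside $\mathcal B$, and
$$
|\mu(r_y|\eta)-\pi_Q^\eta(r_y)|\le Chn^d\mu(\mathcal B|\eta).
$$
Insert this in (9), and average over $\eta$ and $x$:
$$
b\le2\varepsilon_n+C|Q_{3n}|\,\big[\mu(r)/N-k_0\big]+Chn^{3d}b .
$$
The first and last terms on the right are $o(b)$, so $\mu(r)/N-k_0\ge cb\,n^{-d}$. With (4) and (10),
$$
\Psi(\lambda)-k_0\lambda\ge\frac1{2\ell}\Big[c\lambda n^{-d}-Cn^{2d}\ell^{-2}\Big]
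$$
whenever the bracket is positive. The choice $\ell=\lceil\lambda^{-1/2}(\ln1/\lambda)^{5d}\rceil$ proves (1).

For $q=2$ and $\beta<\beta_c$, the logarithmic Sobolev inequality $\mathrm{Ent}(\mu|\pi)\le C_0D(\mu)$ holds uniformly in the volume, with free boundary conditions [20]. The entropy inequality and Herbst's argument give, for small $\lambda$,
$$
\lambda\mu(r)-D(\mu)\le C_0^{-1}\ln\pi(e^{C_0\lambda r})\le\lambda\pi(r)+CN\lambda^2 .
$$
Since $\pi(r)/N\to k_0$, this completes (B).

### 3.4. $d\ge3$ and low temperature: upper bounds

From now on $\beta$ is large. Constants depend only on $d$ and $q$, unless they carry a subscript $\beta$.

Two bonds are *adjacent* if they are sides of a common unit square. Connectedness of sets of bonds refers to this relation. We shall often use the following decomposition.

Let $g$ map $\mathbb Z^n$, $n\ge2$, to an abelian group, and let $\gamma$ be a finite component of the set of bonds where $\nabla g\ne0$. The restriction of $\nabla g$ to $\gamma$ has no circulation around any unit square. It is therefore the gradient of a function $g_\gamma$ which vanishes outside the smallest box containing $\gamma$. If $g$ has finite support, then
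$$
g=\sum_\gamma g_\gamma. \tag{11}
$$

A *bubble* is a finite component of broken bonds, together with the values of $\nabla\sigma$ on it. It *avoids* a set $\Gamma$ of bonds if it neither meets nor is adjacent to $\Gamma$. Let $\Xi(\Gamma)$ be the partition function of the gas of mutually avoiding bubbles in $\Lambda$ which avoid $\Gamma$, with weights $e^{-\beta|\gamma|}$. The Peierls argument and the cluster expansion [21] give three standard facts.

* **(E1)** The probability that given bubbles are present is at most the product of their weights.
* **(E2)** If $x$ is at distance $t$ from $\Gamma\cup\Lambda^c$, the mean of $r_x$ differs from $k_0$ by at most $Ce^{\beta(C-ct)}$.
* **(E3)** $\ln[\Xi(\Gamma)/\Xi(\emptyset)]=\sum_{f\in\Gamma}\Phi(f,\Gamma)$, with $|\Phi|\le1$. If $(\Gamma,\Lambda)$ seen from $f$ and $(\Gamma',\Lambda)$ seen from $f'$ agree within distance $t$, then $|\Phi(f,\Gamma)-\Phi(f',\Gamma')|\le Ce^{-t}$.

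In (E3), each cluster that does not avoid $\Gamma$ is shared equally among the bonds of $\Gamma$ that it fails to avoid.

Let $Q$ have side $n$, and describe its spins by bubbles relative to the boundary colour 1. Let $Y$ be the total size of the bubbles that do not avoid the bonds leaving $Q$. The density of $\pi_Q^\eta$ with respect to $\pi_Q^1$ depends only on these bubbles, and is at most $e^{C\beta n^{d-1}}$. By (E1), $\pi^1_Q(e^Y)\le e^{Cn^{d-1}}$. Jensen's inequality then gives $\pi^\eta_Q(Y)\le C\beta n^{d-1}$.

Conditioning on these bubbles and using (E2), we get
$$
\pi_Q^\eta(r)\le k_0n^d+C_\beta n^{d-1}.
$$
Take $n=\lfloor c_\beta(\ln1/|\lambda|)^{1/(d-1)}\rfloor$, with $c_\beta$ so small that the last term of (5) is at most $|\lambda|^{3/2}$. For $\lambda>0$ this proves the upper bound in (2).

For $\lambda<0$, take instead $F=r_x$ with $x$ central in $Q$. By (7) and (E2), $\pi_Q^\eta(r_x)\ge k_0-C_\beta e^{-cn}$. Then (5) gives the bound for $s>0$ in (C).

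### 3.5. A stack of rigid interfaces

Call the last coordinate vertical. Let $\ell$ be a large multiple of 8, and let $\Lambda=\{1,\dots,L\}^d$ with $L$ a multiple of $\ell$. *Window* $j$ consists of the horizontal layers at heights $j\ell+1,\dots,(j+1)\ell$. A *cell* is a vertical column of $\ell$ sites in a window. Cells are indexed by $\mathbb Z^{d-1}\times\mathbb Z$, and distances between cells refer to this lattice.

Let $a_j$ be 1 or 2 according to the parity of $j$. The configuration $\sigma^*$ has colour $a_j$ in the lower half of window $j$ and $a_{j+1}$ in its upper half. We impose $\sigma^*$ outside $\Lambda$.

Subtracting $\sigma_\gamma$ from $\sigma$ for every bubble $\gamma$ gives the *skeleton* $\tau$. It equals $\sigma^*$ outside $\Lambda$, and its set $\Gamma$ of broken bonds has only infinite components. Its probability is proportional to $e^{-\beta H(\tau)}\Xi(\Gamma)$. Given $\tau$, the bubbles form the gas avoiding $\Gamma$. The following definitions all refer to $\tau$.

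* A site is *wrong* if $\tau\ne\sigma^*$ there. A cell is *poor* if it has at least $\ell/4$ wrong sites.
* A cell that is not poor has a correct site in each half, so it contains a broken bond. It is *regular* if no other broken bond touches it.
* A *wall* $W$ is a nearest-neighbour component of the cells that are not regular. Its size $|W|$ is its number of cells plus the number of broken bonds touching it.
* A *contour* is a component of the set of bonds of $\Gamma$ lying in one horizontal layer.

Each bond of $\Gamma$ belongs to one regular cell or to one wall. Adjacent bonds cannot belong to different walls, so each contour belongs to a single wall.

For a cell $\kappa$, let $X(\kappa)$ be the total length of the contours $\gamma$ in its window that lie within horizontal distance $|\gamma|$ of $\kappa$. Our trial measure is
$$
\mu=\pi(\,\cdot\,|E),\qquad E=\{X(\kappa)\le M\text{ for all }\kappa\},\qquad M=\frac{\ell^{d-1}}{8\cdot96^{\,d-2}} .
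$$
The event $E$ allows thin tubes between successive interfaces.

For a finite set $S$ of cells, let $\mathcal G=\mathcal G(S)$ be the smallest family of walls that contains every wall $W$ with
$$
\mathrm{dist}(W,S\cup\mathcal G)\le|W|^{d^2}. \tag{12}
$$
We identify $\mathcal G$ with its set of cells and write $|\mathcal G|$ for its total size. If $\kappa\in S\cup\mathcal G$, all contours counted in $X(\kappa)$ belong to $\mathcal G$. The central estimate is
$$
\mu\big(|\mathcal G(S)|\ge k\big)\le C^{|S|}e^{-\beta k/8}, \tag{13}
$$
uniformly in $L$ and in large $\ell$. We prove it by erasing $\mathcal G$ from a skeleton $\tau\in E$.

**Step 1: energy.** Suppose $\mathcal G$ has $n_c$ cells, of which $n_p$ are poor, and $n_b$ broken bonds. Apply (11), in each layer, to the indicator of the wrong sites. Every wrong site of a poor cell $\kappa\in\mathcal G$ lies in the support of some $g_\gamma$, and $\gamma$ is part of a contour counted in $X(\kappa)$. Since $X(\kappa)\le M$, at least $\ell/8$ of these sites have $|\gamma|\le8M/\ell=(\ell/96)^{d-2}$.

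Each horizontal coordinate line through the support of $g_\gamma$ contains a bond of $\gamma$. For such short $\gamma$, the Loomis–Whitney inequality in dimension $d-1$ gives
$$
|\mathrm{supp}\,g_\gamma|\le|\gamma|^{1+1/(d-2)}\le|\gamma|\,\ell/96 .
$$
Summing over $\gamma$ gives $n_p\ell/8\le n_b\ell/96$, that is, $n_p\le n_b/12$.

Share each broken bond equally among the one or two cells it touches. A cell of $\mathcal G$ that is not poor receives at least $3/2$. Thus $n_c\le\frac23n_b+n_p\le\frac34n_b$, and
$$
n_b-n_c\ge|\mathcal G|/7. \tag{14}
$$

**Step 2: heights.** For $\kappa$ in window $j$, let $T(\kappa)$ be its number of sites of colour $a_j$, minus $\ell/2$. In a regular cell, $T$ is the height of the broken bond above the mid-plane of the window, and $|T|<\ell/4$.

Applying (11) layer by layer gives $T=\sum_\gamma T_\gamma$, a sum over contours. The term $T_\gamma$ lives in the window of $\gamma$ and satisfies $|T_\gamma|\le|\gamma|$. It changes horizontally only across bonds of $\gamma$. It vanishes outside $\Lambda$ and outside the horizontal bounding box of $\gamma$.

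Let $\theta$ be the sum of the $T_\gamma$ over the contours of $\mathcal G$. It has the following properties.

(a) $\theta$ agrees on horizontally neighbouring cells unless both are in $\mathcal G$. It vanishes outside $\Lambda$, and at distance more than $M$ from $\mathcal G$.

(b) On cells within distance 1 of $\mathcal G$ we have $T=\theta$. Those not in $\mathcal G$ are regular.

(c) Let $\kappa\notin\mathcal G$ be within distance $2M$ of $\mathcal G$. Its broken bonds lie within $3\ell/8$ of the mid-plane, both before and after being lowered by $\theta(\kappa)$. Its two end sites are correct.

Property (a) is immediate, since contours have length at most $M$. For (b), a wall $W\notin\mathcal G$ is at distance more than $|W|$ from $\mathcal G$ by (12), while its contours are shorter than $|W|$.

For (c), put $m=(4M)^{1/d^2}$. By (12), walls outside $\mathcal G$ and within $4M$ of it have size at most $m$. Within $3M$ of $\mathcal G$, only such walls contribute to $T-\theta$, so
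$$
|T-\theta|\le m(2m+1)^d=o(\ell).
$$
This settles the case of a regular $\kappa$.

Otherwise $\kappa$ lies in a wall $W$ with $|W|\le m$. As $\Gamma$ has no finite component, each bond of $W$ is joined by a chain of at most $m$ bonds of $W$ to the bond of a regular cell. The chain stays in one window, so $\theta$ is constant along it by (a). All bonds of $W$ are thus within $\ell/4+m+1$ of a mid-plane before lowering, and within $o(\ell)$ afterwards. In particular no broken bond touches the end sites of the cells of $W$. Moving horizontally to a regular cell shows that these sites are correct.

**Step 3: erasure.** Define $\tau'$ to be $\sigma^*$ on $\mathcal G$. In every other cell $\kappa$, lower the configuration by $\theta(\kappa)$, filling in with the end colours.

By (a)–(c), the broken bonds $\Gamma'$ of $\tau'$ are of two kinds. There is one in each cell of $\mathcal G$, and there is one vertical translate $f'$ of each bond $f\in\Gamma$ outside $\mathcal G$. Hence
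$$
H(\tau)-H(\tau')=n_b-n_c .
$$
We also have:

(d) Two bonds outside $\mathcal G$ that are adjacent before or after the operation are lowered by the same amount.

If their common square lies in one window, this follows from (a). If it straddles two windows, (c) shows that their cells are more than $2M$ from $\mathcal G$, so neither moves.

The contours of $\tau'$ are therefore the translates of the contours outside $\mathcal G$. No $X(\kappa)$ increases.

We check that $\tau'$ is a skeleton. Suppose $\Gamma'$ has a finite component $\gamma$, and apply (11) to $\tau'_\gamma$ in each layer. This function vanishes outside the bounding boxes of the contours of $\tau'$. As in (b), it vanishes on all cells within distance 1 of $\mathcal G$, so $\gamma$ contains no bond of these cells. By (d), $\gamma$ is then the image of a finite component of $\Gamma$, which is impossible. Thus $\tau'$ is a skeleton in $E$.

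**Step 4: the bubble free energy.** Let $f\in\Gamma$ touch a cell at distance $t\ge1$ from $\mathcal G$. By (12), such a cell is touched by at most $t$ broken bonds. There are therefore at most $t(2t+1)^d|\mathcal G|$ such $f$.

If $t\le3M/2$, the environments of $f$ and $f'$ agree within distance $\min(t-3,\ell/10)$, by (a) and (c). If $t>3M/2$, they agree within distance $t/3-3$, by (a). Then (E3) gives
$$
\Big|\ln\frac{\Xi(\Gamma)}{\Xi(\Gamma')}\Big|\le|\mathcal G|+C|\mathcal G|\sum_{t\ge1}t^{d+1}\big(e^{-t/3}+e^{-\ell/10}\mathbf 1_{t\le3M/2}\big)\le C|\mathcal G| .
$$
Together with (14), this yields
$$
\mu(\tau)\le e^{-(\beta/7-C)|\mathcal G|}\mu(\tau'). \tag{15}
$$

**Step 5: counting.** Given $\tau'$ and $S$, we encode a preimage $\tau$ with $|\mathcal G|=k$ using $O(k+|S|)$ bits.

First list the walls of $\mathcal G$ so that each $W$ is within $|W|^{d^2}$ of a cell of $S$ or of an earlier wall. Go through the cells in order of appearance, and record the walls attached to each, followed by a separator. The size, relative position and shape of $W$ take $O(|W|)$ bits.

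Next split the broken bonds of $\mathcal G$ into connected pieces. Add to each piece the adjacent bonds of $\Gamma$, which belong to regular cells. Record each enlarged piece up to vertical translation, together with the values of $\nabla\tau$ and the cells that its bonds touch. Listing the pieces by starting cell and exploring each one takes $O(k)$ bits in total.

Suppose two preimages have the same record. Match their bonds in $\mathcal G$ through the record, and their other bonds through $\tau'$. The two rules agree on the added bonds, since a regular cell has only one bond. The matching preserves $\nabla\tau$ and displaces each bond vertically.

Adjacent bonds have equal displacements, by the record or by (d). The displacement vanishes far from $\Lambda$, and every component of $\Gamma$ is infinite. So it vanishes everywhere, and the two preimages coincide.

There are thus at most $C^{k+|S|}$ preimages. Summing (15) over them and over $\tau'$ proves (13) for large $\beta$.

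### 3.6. The logarithmic singularity

**The cost of the stack.** For $\mu=\pi(\cdot|E)$,
$$
D(\mu)=\sum_{\sigma\in E,\ \sigma'\notin E}\mu(\sigma)W(\sigma\to\sigma').
$$
Consider a spin change at $x$. Let $B$ consist of the bonds at $x$ and of the bubbles that do not avoid them. The cells touched by $B$ form a connected set $S$, with $|S|\le2|B|$. The broken bonds of the new skeleton are contained in $\Gamma\cup B$.

A new contour with no bond in $B$ is part of an old contour. The other new contours are made of bonds of $B$ and of $\mathcal G(S)$, so their total length is at most $J=|B|+|\mathcal G(S)|$. Hence $X(\kappa)$ grows by at most $J$, and does not grow beyond distance $3J$ from the cell of $x$.

Leaving $E$ therefore requires one of three events:

1. $|B|>M/3$;
2. $|\mathcal G(S)|>M/3$ for some connected set $S$ of at most $M$ cells containing the cell of $x$;
3. $|\mathcal G(\{\kappa\})|\ge X(\kappa)>M/3$ for some $\kappa$ within $2M$ of the cell of $x$.

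The first has probability at most $C_\beta e^{-\beta M/6}$, by (E1). By (13) and a union bound, the others have probability at most $C^Me^{-\beta M/24}$. For large $\beta$ we conclude that
$$
D(\mu)\le C_\beta Ne^{-M}. \tag{16}
$$

**The activity of the stack.** If $j$ bonds at $x$ are broken, then $r_x\le qe^{-(d-j)\beta}$. In the pure phase this has probability at most $Ce^{-j\beta}$, by (E1). Thus $k_0\le Ce^{-d\beta}$.

A site touching $\Gamma$ can take the colour of a differing neighbour at an energy cost of at most $2d-2$. It therefore has $r_x\ge e^{-(d-1)\beta}$. Let $n_\Gamma$ be the number of such sites in $\Lambda$. Inequality (14), applied to the family of all walls, shows that they have at least as many broken bonds as cells. Hence $n_\Gamma\ge cN/\ell-O(L^{d-1})$.

Now take a site at distance $t$ from $\Gamma\cup\Lambda^c$. By (E2), the conditional mean of $r_x$ falls short of $k_0$ by at most $\min(k_0,Ce^{\beta(C-ct)})$. These deficits add up to at most $Ce^{-d\beta}n_\Gamma+O(L^{d-1})$. For large $\beta$ it follows that
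$$
\mu(r|\tau)-k_0N\ge\big(e^{-(d-1)\beta}-Ce^{-d\beta}\big)n_\Gamma-O(L^{d-1})\ge c_\beta N/\ell-O(L^{d-1}). \tag{17}
$$

**The choice of spacing.** For $\lambda>0$, equations (4), (16) and (17) give
$$
\Psi(\lambda)-k_0\lambda\ge c_\beta\lambda/\ell-C_\beta e^{-M}.
$$
Take the smallest multiple $\ell$ of 8 for which $M\ge2\ln(1/\lambda)$. It is of order $(\ln1/\lambda)^{1/(d-1)}$, and the lower bound in (2) follows.

Finally, since $\psi(s)+k_0s\ge0$,
$$
I(k_0+\varepsilon)=\sup_{s\le0}\big[\varepsilon|s|-(\psi(s)+k_0s)\big].
$$
Let $c,C$ be the constants of (2). By convexity, $(\psi(s)+k_0s)/|s|$ increases with $|s|$. It is at least $\varepsilon$ once $|s|\ge\exp[-(c/\varepsilon)^{d-1}]$, which gives the upper bound in (3). It is at most $\varepsilon/2$ at $|s|=\exp[-(2C/\varepsilon)^{d-1}]$, which gives the lower bound. This completes (C).

Convexity and (2) also show that the biased activity $k(s)=-\psi'(s)$, defined by either one-sided derivative, obeys
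$$
k(s)-k_0\asymp(\ln1/|s|)^{-1/(d-1)}\qquad(s\to0^-).
$$

## 4. Conclusion

For the ordered Ising model, the mean-field calculation of [1] correctly places a dynamical transition at $s=0$ in every dimension $d\ge2$. On the lattice, however, this transition is continuous. For any number of states, a jump of the activity at $s=0$ requires a latent heat.

For $d\ge3$ and low temperatures, the jump is replaced by an inverse power of a logarithm. Its exponent $1/(d-1)$ does not depend on $q$. It tends to zero as $d$ grows, which is consistent with the mean-field discontinuity. Correspondingly, a small excess $\varepsilon$ of activity costs less than any power of $\varepsilon$, so the upper tail of the activity is far from Gaussian.

Some questions remain open. The exponent $3/2$ in (1) is only a bound, and we have not found the exact singularity for $d=2$ or near $\beta_c$. Stacks of interfaces achieve the order of magnitude in (2), but we have not shown that typical biased histories are lamellar. The paramagnetic transition at $s_c>0$ has not been treated.

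## References

[1] V. Lecomte, C. Appert-Rolland, F. van Wijland, Thermodynamic formalism and large deviation functions in continuous time Markov dynamics, arXiv:cond-mat/0703435.

[2] R. L. Jack, P. Sollich, Large deviations and ensembles of trajectories in stochastic models, arXiv:0911.0211.

[3] R. Hurtado-Gutiérrez, P. I. Hurtado, C. Pérez-Espigares, Spectral signatures of symmetry-breaking dynamical phase transitions, arXiv:2301.10262.

[4] J. Guioth, R. L. Jack, Dynamical phase transitions for the activity biased Ising model in a magnetic field, arXiv:2002.00905.

[5] J. P. Garrahan, R. L. Jack, V. Lecomte, E. Pitard, K. van Duijvendijk, F. van Wijland, First-order dynamical phase transition in models of glasses: an approach based on ensembles of histories, arXiv:0810.5298.

[6] T. Bodineau, C. Toninelli, Activity phase transition for constrained dynamics, arXiv:1101.1760.

[7] A. Raoufi, Translation-invariant Gibbs states of the Ising model: general setting, *Ann. Probab.* 48 (2020).

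[8] R. L. Jack, J. P. Garrahan, Metastable states and space-time phase transitions in a spin-glass model, *Phys. Rev. E* 81 (2010).

[9] P. Dai Pra, Large deviations and stationary measures for interacting particle systems, *Stoch. Proc. Appl.* 48 (1993).

[10] R. Sahay, C. von Keyserlingk, R. Verresen, C. Zhang, Enforced gaplessness from states with exponentially decaying correlations, arXiv:2503.01977.

[11] C. Yin, F. M. Surace, A. Lucas, Theory of metastable states in many-body quantum systems, arXiv:2408.05261.

[12] R. L. Dobrushin, Gibbs state describing coexistence of phases for a three-dimensional Ising model, *Theory Probab. Appl.* 17 (1972).

[13] F. Martinelli, Lectures on Glauber dynamics for discrete spin models, Lecture Notes in Math. 1717, Springer, 1999.

[14] G. Grimmett, *The Random-Cluster Model*, Springer, 2006.

[15] H. Duminil-Copin, S. Goswami, A. Raoufi, Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature, arXiv:1808.00439.

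[16] A. Pisztora, Surface order large deviations for Ising, Potts and percolation models, *Probab. Theory Relat. Fields* 104 (1996).

[17] T. Bodineau, Slab percolation for the Ising model, *Probab. Theory Relat. Fields* 132 (2005).

[18] V. Beffara, H. Duminil-Copin, The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$, *Probab. Theory Relat. Fields* 153 (2012).

[19] H. Duminil-Copin, A. Raoufi, V. Tassion, Sharp phase transition for the random-cluster and Potts models via decision trees, *Ann. of Math.* 189 (2019).

[20] R. Bauerschmidt, B. Dagallier, Log-Sobolev inequality for near critical Ising models, arXiv:2202.02301.

[21] R. Kotecký, D. Preiss, Cluster expansion for abstract polymer models, *Commun. Math. Phys.* 103 (1986).
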